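\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\skal}[2]{\langle #1 , #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\order}{\mathcal{O}}
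\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\les}{\lessapprox}

\begin{document}

\title{Non-perturbative holography for the $P(\phi)_2$ model\\ with time-like boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a scalar quantum field in two space-time dimensions with an arbitrary semi-bounded polynomial interaction and generalized Wentzell, Robin or Dirichlet boundary conditions. We prove, for all couplings, that the boundary field in a time interval generates exactly the von Neumann algebra of the corresponding causal wedge in the bulk. Likewise, the field and its normal derivative on a segment of a static world line generate the algebra of a double cone. On a strip of width $2S$, the Wentzell boundary field has the time-slice property precisely for slices longer than $4S$.
\end{abstract}

\section{Introduction}

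A quantum field on a space-time with a time-like boundary induces a field on that boundary. It is widely expected that no information is lost in this step: the boundary field in a region $I$ should generate all bulk observables in the causal wedge of $I$, i.e., in the set of points that can both send signals to $I$ and receive signals from it. This is the field theoretic content of causal wedge reconstruction in the AdS/CFT correspondence \cite{HKLL}. It goes beyond algebraic holography \cite{Rehren}, where the boundary algebras are \emph{defined} to be bulk algebras, as it asks that they be generated by a given field living on the boundary.

The results that come closest to such a statement are the following:
\begin{itemize}
\item For free fields, the problem reduces to one for a linear wave equation. Zahn \cite{Zahn} constructed a holographic map on a flat strip with generalized Wentzell boundary conditions. For Anti de Sitter space and its generalizations, see \cite{HKLL, Morrison} and the theorem of Dybalski and Wrochna \cite{DybalskiWrochna}. Interactions have been included order by order in perturbation theory \cite{KLL}.
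\item In two-dimensional boundary conformal field theory, the chiral structure allows one to express the bulk algebras through a net on the boundary \cite{LongoRehren}.
\item The time-like tube theorem \cite{BorchersTube, ArakiTube, Strohmaier, StrohmaierWitten} does hold for interacting theories. However, its input is the algebra of an \emph{open} region. Fields can be restricted to a time-like curve \cite{BorchersCurve, Keyl}, but it is a separate question whether the restrictions generate the algebra of a thin tube around the curve. Witten \cite[Section~3.1]{Witten} presumes that they do, provided that all local operators and all their derivatives are admitted.
\end{itemize}
Whether the holographic relation survives an interaction is posed as an open problem at the end of \cite{Zahn}. In the following, we solve this problem non-perturbatively in two space-time dimensions.

We work on $M = \R \times \Sigma$, with $\Sigma$ an interval, and consider the field equation
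\begin{align}
\label{eq:eom}
 \del_t^2 \phi - \del_z^2 \phi + \mu^2 \phi + {:}P'(\phi){:} & = 0 & \text{ in } M, \\
\label{eq:bc}
 c (\del_t^2 + \mu^2) \phi + \kappa \phi & = \del_\perp \phi & \text{ in } \del M.
\end{align}
Here $\mu > 0$, $c, \kappa \geq 0$, $\del_\perp$ is the inward normal derivative, and $P$ is any real polynomial that is bounded below. Wick powers are defined locally, by subtracting the two-point function of the Minkowski vacuum. For $c > 0$ and $\kappa = 0$, \eqref{eq:bc} is the generalized Wentzell condition of \cite{Zahn}, whose free quantum theory was studied further in \cite{DFJ, JuarezWeder}. For $c = 0$ it is the Neumann or Robin condition. We also admit the Dirichlet condition.

Our main result, Theorem~\ref{thm:main}, is that for every $z_0 \in \Sigma$ and $T > 0$, the two fields $\phi(t, z_0)$ and $\del_z \phi(t, z_0)$, $\abs{t} < T$, generate the von Neumann algebra of the region $\abs{t} + \abs{z - z_0} < T$. If $z_0$ is a boundary point, the boundary condition leaves a single generating field, and we obtain causal wedge reconstruction. If $z_0$ is an interior point, we obtain Witten's expectation for static world lines in these models, with two fields instead of infinitely many. The result carries over to the half-line and to Minkowski space. It also settles, in two dimensions, the question raised in \cite{Zahn} whether the boundary field fulfills the time-slice axiom for long slices. To our knowledge, such statements were not known for any non-conformal interacting model.

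Let us indicate the difficulty and the way around it. One has to show that a bounded operator $X$ which commutes with the boundary field commutes with the bulk field. The commutator $[\phi(t,z), X]$ has vanishing Cauchy data on the boundary. But the wave equation for it does not close, as it contains the commutator with a Wick polynomial, so the classical uniqueness argument is not available. We extract from the equation only that the commutator vanishes essentially to second order at the boundary. This is far too little for the analyticity argument behind the tube theorem.

We therefore introduce a second field $\tilde \phi$, which lives on an interval that extends beyond the boundary, and exchange the two fields up to a frequency $\Lambda$. The exchange changes the free Hamiltonian by a term of size $\Lambda$, concentrated within a distance $\Lambda^{-1}$ of the boundary. By the second order vanishing, the commutator of this term with $X$ tends to zero. In the limit, $X$ turns into an operator which commutes with $\tilde \phi$ in an open tube \emph{behind} the boundary, and to this operator the tube theorem applies. The same estimate shows that $X$ can be recovered from the limit. Local implementations of the flip of two copies of a theory are familiar from the study of the split property \cite{DAntoniLongo}. The point here is the control of such an operator up to a boundary, where the two theories differ.

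Section~\ref{sec:wave} collects estimates for the linear wave equation. In Section~\ref{sec:quant}, the interacting model is set up by the standard methods of constructive field theory. The main theorem is stated in Section~\ref{sec:hol}, and its proof is completed in Section~\ref{sec:exchange}. Consequences are drawn in Section~\ref{sec:cons}.

\subsection*{Notation and conventions}

Test functions are real, and $\norm{\cdot}_p$ is the $L^p$ norm. The letter $C$ denotes constants whose value may change. For quantities depending on a cut-off $\Lambda \geq 2$, and possibly on further parameters, $x \les y$ means that for each $\delta > 0$ we have $x \leq C_\delta \Lambda^\delta y$, uniformly in these parameters. For a self-adjoint operator $H$, $C^\infty(H)$ is the intersection of the domains of its powers. If $A$ is symmetric and $X$ is bounded, the commutator is understood as the form
\[
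 \skal{\xi}{[A, X] \eta} = \skal{A \xi}{X \eta} - \skal{X^* \xi}{A \eta},
\]
where the brackets may also denote the pairing of a form domain with its dual.

\section{The wave equation}
\label{sec:wave}

Let $\Sigma$ be a compact interval. At each end point we impose either \eqref{eq:bc}, with parameters that may depend on the end point, or the Dirichlet condition, in which case we put $c = \kappa = 0$ in the following formulas. As in \cite{Zahn}, the appropriate Hilbert space is $\sK = L^2(\Sigma, \varrho)$, where $\varrho$ is the Lebesgue measure plus a mass $c$ at each end point. Let $\sK^1$ be the space of functions in $H^1(\Sigma)$ that vanish at the Dirichlet end points. On it, we have the closed form
\[
 \q(f, g) = \int_\Sigma \bar f' g' \, \ud z + \mu^2 \skal{f}{g} + \sum_{\del \Sigma} \kappa \bar f g.
\]
We denote the corresponding operator by $\omega^2$, with $\omega \geq \mu$. The equations $\del_t^2 u + \omega^2 u = 0$ and $\del_t^2 u + (\omega^2 - \mu^2) u = 0$ propagate causally, by the local energy estimate with the boundary energy included, cf.\ \cite[Prop.~3]{Zahn}.

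Let $\psi_m$ be a real orthonormal basis of eigenfunctions of $\omega$, with eigenvalues $\omega_m$. Then
\begin{equation}
\label{eq:modes}
 \abs{\psi_m(z)} \leq C, \qquad \abs{\psi'_m(z)} \leq C \omega_m, \qquad \# \{ m \mid s \leq \omega_m \leq s+1 \} \leq C.
\end{equation}
The first two bounds hold because $\psi_m$ is a trigonometric function of norm one. The third follows from the min-max principle, as $H^1_0(\Sigma)$ has codimension at most two in $\sK^1$. Interpolation between $p = 2$ and $p = \infty$ yields
\begin{equation}
\label{eq:HY}
 \Bigl\lVert \sum_m x_m \psi_m \Bigr\rVert_p \leq C \norm{x}_{\ell^{p/(p-1)}}, \qquad 2 \leq p < \infty.
\end{equation}
Hence the kernel $\sC(z, z')$ of $(2 \omega)^{-1}$ is in $L^p(\Sigma^2)$ for all $p < \infty$, and omitting the modes with $\omega_m > K$ changes it by $\order(K^{-1/p})$ in that norm.

We have $\sC = \frac{1}{2 \pi} \int_\R G_\tau \, \ud \tau$, with $G_\tau$ the kernel of $(\omega^2 + \tau^2)^{-1}$. Put $\lambda = (\mu^2 + \tau^2)^{1/2}$. By the method of images, $G_\tau(z, z')$ is a sum over reflected paths from $z$ to $z'$. A path of length $\ell$ contributes $e^{- \lambda \ell} / 2 \lambda$, times a factor $(\lambda - c \lambda^2 - \kappa)/(\lambda + c \lambda^2 + \kappa)$ or $-1$ for each reflection. The direct path gives the equal time two-point function $\sC_{\mathrm{M}}$ of Minkowski space. As the factors have modulus at most one, $\sC - \sC_{\mathrm{M}}$ is continuous in the interior, and
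\begin{equation}
\label{eq:w}
 w(z) = (\sC - \sC_{\mathrm{M}})(z, z)
\end{equation}
diverges at most logarithmically at $\del \Sigma$. In particular, $w \in L^p(\Sigma)$ for all $p < \infty$.

We will have to compare two such systems. For the rest of this section, suppose that $0 \in \Sigma$ and that the right end point of $\Sigma$ is $L > 0$. Let $\tilde \Sigma = [-L, L]$, with the same boundary condition at $L$ and the Dirichlet condition at $-L$. Objects belonging to $\tilde \Sigma$ carry a tilde. Furthermore, let $e_j$ be the real normalized modes of $[0, L]$, with the Dirichlet condition at $0$ and the given one at $L$. Their frequencies are denoted by $\nu_j = (k_j^2 + \mu^2)^{1/2}$, $k_j > 0$. They also obey \eqref{eq:modes} and \eqref{eq:HY}. Extended by zero, they belong to $\sK^1$ and to $\tilde \sK^1$, and they form a basis of the common subspace $L^2((0, L], \varrho)$ of $\sK$ and $\tilde \sK$. An integration by parts shows that, in both systems,
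\begin{equation}
\label{eq:green}
 \q(e_j, f) = \nu_j^2 \skal{e_j}{f} - e_j'(0) f(0), \qquad f \in \sK^1,
\end{equation}
where $e_j'(0)$ is the derivative from the right. In particular,
\begin{equation}
\label{eq:overlap}
 (\nu_j^2 - \omega_m^2) \skal{e_j}{\psi_m} = e_j'(0) \psi_m(0), \qquad \abs{\skal{e_j}{\psi_m}} \leq \frac{C}{1 + \abs{\nu_j - \omega_m}}.
\end{equation}

A bounded real sequence $b = (b_j)$ will be identified with the operator $\sum_j b_j e_j \skal{e_j}{\cdot \,}$, which may act from either of $\sK$, $\tilde \sK$ to either of them. If the sequence is finite, we also define the function
\[
 g_b = \sum_j b_j e_j'(0) e_j.
\]

\begin{lemma}
\label{lemma:matrix}
Let $\abs{b_j} \leq C$, and $b_j = 0$ for $k_j > \Lambda$. Then $\norm{\omega^{\pm 1/2} b \, \tilde \omega^{\mp 1/2}} \leq C \log \Lambda$. The matrix elements $\beta_{ml}$ of $\omega^{1/2} b \, \tilde \omega^{-1/2} - \omega^{-1/2} b \, \tilde \omega^{1/2}$ between $\psi_m$ and $\tilde \psi_l$ fulfill
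\begin{equation}
\label{eq:HS}
 \sum_{m, l} \frac{\beta_{ml}^2}{(\omega_m + \tilde \omega_l)^s} \leq C_\delta \sum_j b_j^2 \nu_j^{\delta - 1 - s}, \qquad s \in \{ 0, 1 \}, \ 0 < \delta < 1.
\end{equation}
The same holds for any other placement of the tildes.
\end{lemma}

\begin{proof}
For $y = \sum y_j e_j$ we have $\norm{y}^2 = \sum \abs{y_j}^2$ and $\norm{\omega y}^2 = \sum \nu_j^2 \abs{y_j}^2$. By interpolation,
\begin{equation}
\label{eq:Heinz}
 \norm{\omega^{r} y}^2 \leq \sum_j \nu_j^{2r} \abs{y_j}^2, \qquad 0 \leq r \leq 1.
\end{equation}
To bound $\omega^{1/2} b \, \tilde \omega^{-1/2}$, it thus suffices to bound the matrix $(\nu_j / \tilde \omega_l)^{1/2} \skal{e_j}{\tilde \psi_l}$, $k_j \leq \Lambda$. Its part with $\tilde \omega_l > \Lambda$ has bounded norm, by orthonormality. By \eqref{eq:overlap}, the other entries are at most
\[
 C (\nu_j \tilde \omega_l)^{-1/2} + C (1 + \abs{\nu_j - \tilde \omega_l})^{-1}.
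\]
For frequencies below $C \Lambda$, both terms define matrices of norm $\order(\log \Lambda)$, the first being of rank one and the second by Schur's test. The bound for the opposite signs follows by taking adjoints.

For \eqref{eq:HS}, let $b_{ml} = \skal{\psi_m}{b \tilde \psi_l}$ and $y = \sum_j b_j e_j'(0) \nu_j^{-2} e_j$. By \eqref{eq:overlap},
\begin{align*}
 (\omega_m^2 - \tilde \omega_l^2) b_{ml} & = \skal{\psi_m}{g_b} \tilde \psi_l(0) - \psi_m(0) \skal{\tilde \psi_l}{g_b}, \\
 \skal{\psi_m}{g_b} & = \omega_m^2 \skal{\psi_m}{y} + \psi_m(0) \sum_j b_j e_j'(0)^2 \nu_j^{-2}.
\end{align*}
When the second equation and its analog for $\tilde \psi_l$ are inserted into the first, the sums over $j$ cancel. As $\beta_{ml} = (\omega_m - \tilde \omega_l) (\omega_m \tilde \omega_l)^{-1/2} b_{ml}$, we obtain
\[
 \abs{\beta_{ml}} \leq C \frac{\omega_m^2 \abs{\skal{\psi_m}{y}} + \tilde \omega_l^2 \abs{\skal{\tilde \psi_l}{y}}}{(\omega_m + \tilde \omega_l) (\omega_m \tilde \omega_l)^{1/2}}.
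\]
Now $\sum_l \tilde \omega_l^{-1} (\omega_m + \tilde \omega_l)^{-2-s} \leq C_\delta \omega_m^{\delta - 2 - s}$. So the left side of \eqref{eq:HS} is bounded by a multiple of $\norm{\omega^r y}^2 + \norm{\tilde \omega^r y}^2$, with $2 r = 1 + \delta - s$. It remains to use \eqref{eq:Heinz} and $\abs{e_j'(0)} \leq C \nu_j$.
\end{proof}

If $b$ is a smooth cut-off, $g_b$ is concentrated near $z = 0$:

\begin{lemma}
\label{lemma:conc}
Let $b_j = F(k_j / \Lambda)$, with $F$ smooth, even and supported in $[-1, 1]$. Then
\[
 \int (z^2 + \Lambda^{-2}) \abs{g_b(z)} \, \ud \varrho(z) \leq C \Lambda^{-1},
\]
uniformly for $F$ in a bounded set of test functions.
\end{lemma}

\begin{proof}
Write $F(k / \Lambda) = \int \Lambda \check F(\Lambda t) \cos(k t) \, \ud t$, with $\check F$ an even Schwartz function. Insert $1 = \chi + (1 - \chi)$, where $\chi \in C_c^\infty((-L, L))$ is even and equal to one near the origin. The second term gives a function of $k$ which is $\order(\Lambda^{-r} (1 + \abs{k})^{-r})$ for all $r$, so it contributes $\order(\Lambda^{-\infty})$ to $g_b$, uniformly in $z$. For $f \in C_c^\infty((0, L))$ and $\abs{t} < L$, we have
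\[
 \sum_j \cos(k_j t) e_j'(0) \skal{e_j}{f} = f'(\abs{t}),
\]
as the left side is the $z$ derivative, at $z = 0$, of the solution to the massless wave equation with Cauchy data $(f, 0)$ and the Dirichlet condition at $0$. Hence the first term contributes $-2 \del_z ( \chi(z) \Lambda \check F(\Lambda z) )$. It follows that $\abs{g_b(z)} \leq C_r \Lambda^2 (1 + \Lambda z)^{-r}$ for all $r$, on $(0, L)$ and by continuity on $[0, L]$.
\end{proof}

Finally, we need a version of Krein's resolvent formula. Let
\[
 h_\tau = \sum_j \frac{e_j'(0)}{\nu_j^2 + \tau^2} e_j.
\]
If $x = G_\tau f$, then \eqref{eq:green} gives $(\nu_j^2 + \tau^2) \skal{e_j}{x} = \skal{e_j}{f} + e_j'(0) x(0)$. In the same way one finds $G_\tau(\cdot \,, 0) = G_\tau(0,0) h_\tau$ on $(0, L]$, which determines $x(0)$ for $f$ supported there. Hence, on $(0, L]^2$,
\begin{equation}
\label{eq:Krein}
 \sC = \sC_{\mathrm{D}} + \int_\R \rho(\tau) \, h_\tau \otimes h_\tau \, \ud \tau, \qquad \sC_{\mathrm{D}} = \sum_j \frac{e_j \otimes e_j}{2 \nu_j},
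\end{equation}
with $0 \leq \rho(\tau) = G_\tau(0,0) / 2 \pi \leq C (1 + \abs{\tau})^{-1}$. The same holds for $\tilde \sC$, with only $\rho$ replaced by $\tilde \rho$. By \eqref{eq:HY}, we have, for $\abs{b_j} \leq 1$ and $2 \leq p < \infty$,
\begin{equation}
\label{eq:h}
 \norm{b h_\tau}_p \leq C_p (1 + \abs{\tau})^{-1/p}, \qquad \norm{b h_\tau}_p \leq C_p (\Lambda + \abs{\tau})^{-1/p} \ \text{ if } b_j = 0 \text{ for } k_j < \tfrac{\Lambda}{2}.
\end{equation}

\section{Quantization}
\label{sec:quant}

This section adapts the well-known construction of the $P(\phi)_2$ dynamics \cite{Segal, GlimmJaffeI, SimonHK} to our boundary conditions. Let $\sF$ be the symmetric Fock space over $\sK$, with vacuum $\Omega$ and annihilation operators $a_m$. We put $N = 1 + \sum a_m^* a_m$ and $H_0 = 1 + \sum \omega_m a_m^* a_m$. The time zero fields are
\begin{align*}
 \phi(z) & = \sum_m \frac{\psi_m(z)}{\sqrt{2 \omega_m}} (a_m + a_m^*), &
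 \pi(z) & = - i \sum_m \sqrt{\frac{\omega_m}{2}} \psi_m(z) (a_m - a_m^*).
\end{align*}
They are smeared with respect to $\varrho$, so that $[\phi(f), \pi(g)] = i \skal{f}{g}$. The part of $\phi(z)$ with $\omega_m \leq K$ is denoted by $\phi_K(z)$. We freely identify $\sF$ with the $L^2$ space of the Gaussian measure with covariance $\sC$, on which the $\phi(f)$ act by multiplication.

For a polynomial $Q$, the locally ordered Wick polynomial is
\begin{equation}
\label{eq:Wick}
 Q_\loc(v) = \int_\Sigma v(z) \, {:} \bigl( e^{\frac{1}{2} w(z) \del^2} Q \bigr) (\phi(z)) {:} \, \ud z,
\end{equation}
where the colons now denote normal ordering in $\sF$, $\del$ acts on the argument of $Q$, and $w$ is given by \eqref{eq:w}. As $\sC$ and $w$ are in all $L^p$, H\"older's inequality gives
\begin{equation}
\label{eq:WickL2}
 \norm{Q_\loc(v) \Omega} \leq C_p \norm{v}_p, \qquad p > 1.
\end{equation}
We recall that a Wick polynomial $U$ in $\phi$ of degree at most $2n$ obeys the number and hypercontractive estimates \cite{SimonHK, SimonBook}
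\begin{equation}
\label{eq:number}
 \norm{N^r U N^{-r-n}} \leq C_r \norm{U \Omega}, \qquad \norm{U}_p \leq p^n \norm{U \Omega} \quad (p \geq 2).
\end{equation}
From now on, $2 n = \max(\deg P, 2)$, $\gamma = 1 + \frac{1}{2n}$, and
\[
 V = P_\loc(1_\Sigma), \qquad U(v) = Q_\loc(v) \ \text{ with } \ Q(x) = \mu^2 x + P'(x).
\]

\begin{proposition}
\label{prop:H}
For each interval $E \subset \Sigma$, $H_0 + P_\loc(1_E)$ is bounded below and essentially self-adjoint on $C^\infty(H_0)$. Let $H$ be the closure of $H_0 + V$, shifted by a constant such that $H \geq 1$. Then, as forms on $\sQ = \dom H^{1/2}$,
\begin{align}
\label{eq:H0bound}
 (1 - \delta) H_0 & \leq H + C_\delta & \text{ for } & 0 < \delta < 1, \\
\label{eq:Ubound}
 \abs{U(v)}^\gamma & \leq C H & \text{ for } & \norm{v}_{2n} \leq 1.
\end{align}
\end{proposition}

\begin{proof}
For constant $P$ this is elementary, so let $\deg P = 2n$. We use the following result \cite{SimonHK}, \cite[Section~X.9]{ReedSimonII}: If $F$ is real and in all $L^p$, $p < \infty$, and $e^{-sF} \in L^1$ for all $s > 0$, then $H_0 + F$ is essentially self-adjoint on $C^\infty(H_0) \cap \dom F$, and it has a lower bound which only depends on $\norm{e^{-s_0 F}}_1$ for a fixed $s_0$. The claims follow by applying this to $P_\loc(1_E)$, $V / \delta$ and $F = V - \abs{U(v)}^\gamma$, whose domains contain $C^\infty(H_0)$ by \eqref{eq:number}.

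We check the integrability by Nelson's argument in the last case, the others being simpler. Define $V_K$, $U_K$, $F_K$ by replacing $\phi$ with $\phi_K$ in \eqref{eq:Wick}, $K \geq 2$. The variance of $\phi_K(z)$ is $\order(\log K)$, so
\[
 V_K \geq C^{-1} \norm{\phi_K}_{L^{2n}(\Sigma)}^{2n} - C \log^n K, \qquad \abs{U_K} \leq C \norm{\phi_K}_{L^{2n}(\Sigma)}^{2n-1} + C \log^n K.
\]
As $(2n-1) \gamma < 2n$, we get $F_K \geq - C \log^{2n} K$. By the remark following \eqref{eq:HY}, $V - V_K$ and $U(v) - U_K$ are $\order(K^{-\eps})$ in $L^2$ for some $\eps > 0$. With \eqref{eq:number}, it follows that $\norm{F - F_K}_p \leq C p^{2n} K^{-\eps}$. Chebyshev's inequality with $p = K^{\eps/4n}$ shows that, for large $K$, the event $F < - 1 - C \log^{2n} K$ has probability at most $\exp(-K^{\eps/4n})$. Hence $e^{-sF}$ is integrable, uniformly in $v$.
\end{proof}

Let $\alpha_t(X) = e^{itH} X e^{-itH}$. For a relatively open interval $E \subset \Sigma$, we denote by $\A(E)$ the von Neumann algebra generated by $e^{i \phi(f)}$ and $e^{i \pi(f)}$, where $f \in \sK^1$ has compact support in $E$. By continuity, it contains $e^{i \phi(f)}$ for all $f \in L^2(E, \varrho)$. Furthermore, $\A(\Sigma)$ consists of all bounded operators. The set of points of $\Sigma$ at a distance less than $s$ from $E$ is called $E^s$. All of this, including Proposition~\ref{prop:H}, also makes sense when $\Sigma$ is a circle, and we admit this case in the next statement.

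\begin{proposition}
\label{prop:local}
We have $\alpha_t(\A(E)) \subset \A(E^{s})$ for $\abs{t} \leq s$. If two systems with the same $\mu$ and $P$ coincide in a neighborhood of $\bar E$, including the boundary conditions at any end point in it, then the identification of the Weyl operators extends to a normal isomorphism of their algebras $\A(E)$. It intertwines the actions of $\alpha_t$ on $\A(E_0)$ whenever $E_0^s \subset E$ and $\abs{t} \leq s$.
\end{proposition}

\begin{proof}
We begin with the isomorphism. Two quasi-free states are quasi-equivalent if their covariances define equivalent norms and differ by a form which is of trace class with respect to these norms. This is the theorem of \cite{ArakiYamagami}, combined with the Powers-St{\o}rmer inequality. Here the covariances are $\frac{1}{2} \skal{f}{\omega^{-1} f} + \frac{1}{2} \skal{g}{\omega g}$, with $f$, $g$ supported in $E$. Multiplication by a smooth cut-off, equal to one on $E$ and supported where the systems coincide, is bounded between their spaces $\sK$ and between their spaces $\sK^1$. By interpolation and duality, the norms are equivalent. Next, write $\omega^{\pm 1} = (k^2 + \mu^2)^{\pm 1/2}$, with $k = (\omega^2 - \mu^2)^{1/2}$. These two functions of $k$ can be split into an even Schwartz function and an even function whose Fourier transform is supported close to the origin. The first part gives a trace class form, by \eqref{eq:modes}. The second gives the same form in both systems, by the causal propagation of $\cos(tk)$. As the Fock representation of the local Weyl algebra is a multiple of the GNS representation, we obtain the isomorphism.

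If $v$ is bounded and has compact support in the interior of $\Sigma$, $P_\loc(v)$ is an $L^2$ limit of polynomials in mollified fields, Wick ordered with respect to $\sC_{\mathrm{M}}$. By \eqref{eq:WickL2}, $P_\loc(1_E)$ is in turn a limit of such $P_\loc(v)$ with $\supp v \subset E$. So $e^{i s P_\loc(1_E)}$ belongs to $\A(E)$ and is respected by the isomorphism. In particular, conjugation with $e^{isV}$ preserves $\A(E)$, where it agrees with conjugation with $e^{i s P_\loc(1_E)}$. The statements on $\alpha_t$ hold for the free dynamics, by causal propagation. They follow for $H$ from the Trotter product formula, as in \cite{Segal, GlimmJaffeI}.
\end{proof}

Thus $\A(E)$ is the algebra of the interacting field in the domain of dependence of $E$. We also need the following instance of the time-like tube theorem \cite{BorchersTube, ArakiTube}. Its proof follows the microlocal argument of \cite{StrohmaierWitten}.

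\begin{proposition}
\label{prop:tube}
Let $\eps, T > 0$, with $[-T - \eps, T]$ contained in the interior of $\Sigma$. Then $\A((0, T))$ is contained in the von Neumann algebra generated by $\alpha_t(\A((-\eps, 0)))$, $\abs{t} < T$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:local}, we may replace $\Sigma$ by a large circle. Then $H$ commutes with the momentum $\Pi$, and we have space-time translations $\alpha_{t, z}$. As $\pm \Pi \leq H_0$, \eqref{eq:H0bound} shows that the joint spectrum of $(H, \Pi)$ is asymptotically contained in the forward light cone. Let $Y$ commute with the given algebras, let $A \in \A((-\delta, \delta))$ with $3 \delta < \eps$, and let $\xi$, $\eta$ have compact joint spectral support. The bounded continuous function
\[
 F(t, z) = \skal{\xi}{[\alpha_{t, z}(A), Y] \eta}
\]
vanishes near the segment $(-T, T) \times \{ - 2 \delta \}$. The limit cone at infinity of $\supp \hat F$ contains only causal covectors. By \cite[Lemma~8.4.17]{Hormander}, the same is true for the analytic wave front set of $F$. That set contains all exterior conormals of $\supp F$ \cite[Thm.~8.5.6]{Hormander}. Now let $\chi \in C_c^\infty((-T, T))$ with $\chi \geq 0$ and $\abs{\chi'} < 1$. None of the curves $z = - 2 \delta + s \chi(t)$, $\abs{t} < T$, $0 \leq s \leq 1$, meets $\supp F$, since the first one to do so would provide a space-like exterior conormal. Hence $F(0, z) = 0$ for $0 \leq z < T - 2 \delta$. As $\delta$ is arbitrary, a partition of unity shows that $Y$ commutes with $\A((0, T))$.
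\end{proof}

Let us turn to the field equation. For $\xi, \eta \in \sQ$, we consider
\[
 u(t, z) = \skal{\xi}{\phi(t, z) \eta} = \skal{e^{-itH} \xi}{\phi(z) e^{-itH} \eta}.
\]
From the mode expansion and \eqref{eq:H0bound}, one sees that $t \mapsto u(t, \cdot)$ is continuous in $\sK^1$, with norm at most $C \norm{H^{1/2} \xi} \norm{H^{1/2} \eta}$. For $v \in \sK^1$, the relations
\[
 i [H, \phi(v)] = \pi(v), \qquad i [H, \pi(v)] = - \q(v, \phi) - P'_\loc(v)
\]
hold as forms on $C^\infty(H_0)$. By Proposition~\ref{prop:H}, they extend to $\dom H$. Therefore
\[
 \del_t^2 \skal{v}{u} + \q(v, u) + \skal{\xi}{\alpha_t(P'_\loc(v)) \eta} = 0
\]
in the sense of distributions in $t$, first for $\xi, \eta \in \dom H$ and then, by continuity, on $\sQ$. In the interior, this means that
\begin{equation}
\label{eq:wave}
 \del_z^2 u - \del_t^2 u = F, \qquad \int v(z) F(t, z) \, \ud z = \skal{\xi}{\alpha_t(U(v)) \eta}.
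\end{equation}
By \eqref{eq:Ubound}, $F(t, \cdot)$ is bounded in $L^p(\Sigma)$, with $p = 2n/(2n-1)$. So for $h \in C_c^\infty(\R)$, the function $\int h(t) u(t, \cdot) \ud t$ is in the Sobolev space $W^{2,p}(\Sigma) \subset C^1(\Sigma)$, and $u$ fulfills the boundary conditions after smearing in time.

In this way we obtain, for each $z \in \Sigma$, symmetric forms $\phi(h, z)$ and $\del_z \phi(h, z)$ that are bounded on $\sQ$. The same is true for their iterated commutators with $H$, as these only replace $h$ by its derivatives. It follows that they define symmetric operators which map $C^\infty(H)$ to itself.

\section{Holography}
\label{sec:hol}

Fix $z_0 \in \Sigma$. We define $\B_T$ as the smallest von Neumann algebra with which the closures of
\[
 \phi(h, z_0), \quad \del_z \phi(h, z_0), \qquad h \in C_c^\infty((-T, T)),
\]
are affiliated. If $z_0$ is an end point with the boundary condition \eqref{eq:bc}, then $\del_\perp \phi(h, z_0) = \phi(c h'' + c \mu^2 h + \kappa h, z_0)$, so that $\B_T$ is generated by the boundary value of $\phi$ alone. At a Dirichlet end point, it is generated by the normal derivative alone.

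\begin{theorem}
\label{thm:main}
Let $\mu > 0$, let $P$ be bounded below, and impose any of the above boundary conditions. Then, for all $z_0 \in \Sigma$ and $T > 0$,
\[
 \B_T = \A(E_T), \qquad E_T = \{ z \in \Sigma \mid \abs{z - z_0} < T \}.
\]
\end{theorem}

We first rephrase this as a unique continuation property. A bounded operator $X$ is called \emph{regular} if $t \mapsto \alpha_t(X)$ is smooth in norm. Then $[H, X]$ is again regular, and $X$, $X^*$ preserve $\dom H$, $C^\infty(H)$ and, by interpolation, $\sQ$. We may thus define, for $\xi, \eta \in \sQ$,
\[
 u_X(t, z) = \skal{\xi}{[\phi(t, z), X] \eta}.
\]

\begin{lemma}
\label{lemma:reduction}
A regular $X$ is in $\B_T'$ iff all $u_X$ vanish on $(-T, T) \times \{ z_0 \}$, together with $\del_z u_X$. It is in $\A(E_T)'$ iff all $u_X$ vanish for $\abs{t} + \abs{z - z_0} < T$. To prove Theorem~\ref{thm:main}, it suffices to show:
\begin{itemize}
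\item[$(*)$] Let $z_0 = 0$, and let the right end point of $\Sigma$ be $L > T$. Then each regular $X \in \B_T'$ commutes with $e^{i \phi(f)}$ for all $f \in C_c^\infty((0, T))$.
\end{itemize}
\end{lemma}

\begin{proof}
The vanishing of the Cauchy data means that $X$ and $X^*$ commute with the generators of $\B_T$ on the invariant domain $C^\infty(H)$, which is dense in $\sQ$. This is equivalent to commuting with their closures. If $X \in \A(E_T)'$, then $u_X$ vanishes in the wedge by Proposition~\ref{prop:local}. Conversely, assume that it vanishes there, and let $f \in \sK^1$ have compact support in $E_T$. Evaluating $\skal{f}{u_X(t, \cdot)}$ and its derivative at $t = 0$, we see that $X$ commutes with $\phi(f)$ and $\pi(f)$ on their core $\dom H$. So $X \in \A(E_T)'$.

Now assume $(*)$, put $z_0 = 0$, and let $X \in \B_T'$ be regular, with $T$ arbitrary. If $z > 0$ is an interior point and $\abs{t} + z < T$, we apply $(*)$ to $\alpha_{-t}(X)$ and to a $T'$ slightly larger than $z$. This gives $u_X(t, z) = 0$. Points $z < 0$ are treated by reflecting the system, and end points by continuity. Hence $\B_T'$ and $\A(E_T)'$ have the same regular elements, for all $T$.

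Finally, let $X$ be any element of one of the two commutants, and $T' < T$. Then $\int h(t) \alpha_t(X) \ud t$ is regular and lies in the corresponding commutant for $T'$ if the test function $h$ is supported close to the origin. Letting $h$ tend to the Dirac measure, we find that $X$ lies in both commutants for all $T' < T$, and thus for $T$.
\end{proof}

For the rest of this section and in the next one, we are in the situation of $(*)$. We use the auxiliary system on $\tilde \Sigma = [-L, L]$ introduced in Section~\ref{sec:wave}, with the same $\mu$ and $P$. The space $\sF \otimes \tilde \sF$ is the Fock space over $\sK \oplus \tilde \sK$. Its number operator and free Hamiltonian, again shifted by one, are denoted by $\bN$ and $\bH_0$. Operators on one factor are identified with their trivial extension to the product. Let
\[
 \sD = \bigcap_r \dom ( \bN^r \bH_0^{1/2} ).
\]
A family of vectors $\xi \in \sD$, depending on $\Lambda$ and possibly on other parameters, is called \emph{moderate} if, for each $r$ and uniformly in these parameters,
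\[
 \norm{\bN^r \xi} \les 1, \qquad \norm{\bN^r \bH_0^{1/2} \xi} \leq C_r \Lambda^{C_r}.
\]
Such vectors may have high energy, but they contain few particles. If $X$ is regular and $\xi$ is moderate, then \eqref{eq:number} and \eqref{eq:H0bound} imply
\begin{equation}
\label{eq:crude}
 \norm{H^{1/2} X \xi} + \norm{\bH_0^{1/2} X \xi} \leq C \Lambda^C.
\end{equation}
Note that we have no useful bound on the number of particles in $X \xi$.

We will use the standard estimates for creation and annihilation operators $a^\#$,
\begin{gather*}
 \norm{\bN^r a^\#(f) \xi} \leq C \norm{f} \norm{\bN^{r + 1/2} \xi}, \qquad \norm{a(f) \xi} \leq \norm{\omega^{-1/2} f} \norm{\bH_0^{1/2} \xi}, \\
 \norm{\bN^r \bH_0^{\pm 1/2} a^\#(f) \xi} \leq C \norm{\omega^{1/2} f} \norm{\bN^{r + 1/2} \bH_0^{\pm 1/2} \xi}.
\end{gather*}
With \eqref{eq:modes}, they show that $\phi_K(z)$ maps moderate families to moderate families if $K$ is a fixed power of $\Lambda$, and that
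\begin{equation}
\label{eq:high}
 \norm{\bN^r \bH_0^{-1/2} (\phi(z) - \phi_K(z)) \xi} \leq C K^{-1/2} \norm{\bN^r \bH_0^{1/2} \xi}.
\end{equation}
Both statements are uniform in $z$ and also hold for $\tilde \phi$. The next proposition is all that we will take from the field equation.

\begin{proposition}
\label{prop:vanishing}
Let $X \in \B_T'$ be regular, and let $\xi$, $\eta$ be moderate. Then
\[
 \abs{\skal{\xi}{[\phi(z), X] \eta}} \les z^2 + \Lambda^{-2}, \qquad 0 \leq z \leq L.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:crude} and \eqref{eq:high}, we may replace $\phi(z)$ by $\phi_K(z)$, up to a bounded error, if $K$ is a large power of $\Lambda$. So the left side is $\les 1$. Fix $0 < \delta < 1$ and put $\eps = z + \Lambda^{-1}$. We show that the left side is $\les \Lambda^{2 \delta} \eps^2$, which suffices. In view of the bound just obtained, we may assume that $\eps \leq \Lambda^{-\delta} < T$.

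As $u_X$ has vanishing Cauchy data at $z = 0$, we can solve \eqref{eq:wave} in the $z$ direction by d'Alembert's formula. This gives
\begin{equation}
\label{eq:dAlembert}
 [\phi(z), X] = \frac{1}{2} \int_{-z}^z \bigl[ \alpha_t \bigl( U(1_{[0, z - \abs{t}]}) \bigr), X \bigr] \ud t.
\end{equation}
This is an identity of bounded forms on $\sQ$, so it extends to $\sQ \otimes \tilde \sF$. Fix $t$, and abbreviate $U = U(1_{[0, z - \abs{t}]})$, $\zeta = e^{-itH} X^* \xi$ and $\eta_t = e^{-itH} \eta$. The two terms in the commutator are of the same type, so it is enough to show that $\abs{\skal{\zeta}{U \eta_t}} \les \Lambda^\delta \eps$.

Let $\chi$ be the spectral projection for $\abs{U} > \Lambda^\delta \eps$. The part $(1 - \chi) U$ obeys the required bound. To estimate $\chi \eta_t$, we iterate Duhamel's formula
\[
 e^{-itH} \eta = e^{-itH_0} \eta - i \int_0^t e^{-i(t-s)H} (H - H_0) e^{-isH_0} \eta \, \ud s
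\]
$l$ times. By \eqref{eq:number}, this yields $\eta_t = \eta' + \eta''$, with $\norm{\bN^r \eta'} \les 1$ for all $r$ and $\norm{\eta''} \les \eps^l$. Here $\eta'$ collects the terms that only contain the free evolution. In the remainder $\eta''$, the interacting evolution occurs only as the leftmost factor. By \eqref{eq:WickL2}, $\norm{U \Omega} \leq C \eps^{1 - \delta/2} \leq C \Lambda^{\delta/2} \eps$. Using \eqref{eq:number} again,
\[
 \norm{\chi \eta_t} \leq (\Lambda^\delta \eps)^{-l} \norm{U^l \eta'} + \norm{\eta''} \les \Lambda^{- \delta l / 2}.
\]
As $l$ is arbitrary, $\norm{\chi \eta_t} = \order(\Lambda^{-\infty})$. By H\"older's inequality,
\[
 \abs{\skal{\zeta}{\chi U \eta_t}} \leq \norm{\abs{U}^{1/2} \zeta} \, \norm{\abs{U}^{\gamma/2} \eta_t}^{1/\gamma} \, \norm{\chi \eta_t}^{1 - 1/\gamma}.
\]
The first two factors are polynomially bounded in $\Lambda$, by \eqref{eq:Ubound} and \eqref{eq:crude}. Since $\gamma > 1$, the product is $\order(\Lambda^{-\infty})$.
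\end{proof}

\section{Exchange with an auxiliary field}
\label{sec:exchange}

We now transport $X$ to the auxiliary system. The operators
\[
 J_j = \phi(e_j) \tilde \pi(e_j) - \tilde \phi(e_j) \pi(e_j)
\]
are commuting angular momenta. For a finite sequence of angles $\theta = (\theta_j)$, let $\sigma = \exp(- i \sum_j \theta_j J_j)$. With $\Phi = (\phi, \tilde \phi)$, we have
\begin{equation}
\label{eq:rotation}
 \sigma^* \Phi \sigma = R \Phi, \qquad R = 1 + \begin{pmatrix} \cos \theta - 1 & - \sin \theta \\ \sin \theta & \cos \theta - 1 \end{pmatrix},
\end{equation}
and the momenta transform in the same way. The entries of the matrix are finite sequences, identified with operators as in Section~\ref{sec:wave}. Clearly, $\sigma$ commutes with all time zero observables of both systems that are localized in $z < 0$.

Choose a smooth even function $\vartheta$, supported in $[-1, 1]$, with values in $[0, \frac{\pi}{2}]$ and equal to $\frac{\pi}{2}$ on $[-\frac{1}{2}, \frac{1}{2}]$. The operator corresponding to $\theta^\Lambda_j = \vartheta(k_j / \Lambda)$ is denoted by $\sigma_\Lambda$. Up to a sign, it exchanges the low frequency parts of the two fields on $(0, L]$.

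\begin{lemma}
\label{lemma:sigma}
Let $\theta_j = 0$ for $k_j > \Lambda$. Then $\sigma$ and $\sigma^*$ preserve $\sD$ and map moderate families to moderate families, uniformly in $\theta$. As forms on $\sD$, $\sigma^* \bH_0 \sigma$ and $\bH_0 + W$ differ by a constant, where
\begin{equation}
\label{eq:W}
 W = - \phi(0) \bigl( \phi(g_{\mathrm{c}}) - \tilde \phi(g_{\mathrm{s}}) \bigr) - \tilde \phi(0) \bigl( \phi(g_{\mathrm{s}}) + \tilde \phi(g_{\mathrm{c}}) \bigr).
\end{equation}
Here $\phi(0)$, $\tilde \phi(0)$ are the time zero fields at $z = 0$, $g_{\mathrm{c}} = g_{\cos \theta - 1}$ and $g_{\mathrm{s}} = g_{\sin \theta}$.
\end{lemma}

\begin{proof}
In this proof, $\omega$ and $\q$ refer to $\sK \oplus \tilde \sK$, and $a$ is the vector of all annihilation operators. By \eqref{eq:rotation},
\[
 a \sigma \xi = \sigma (R_+ a + R_- a^*) \xi, \qquad R_\pm = \tfrac{1}{2} \bigl( \omega^{1/2} R \omega^{-1/2} \pm \omega^{-1/2} R \omega^{1/2} \bigr).
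\]
Lemma~\ref{lemma:matrix}, with $s = 0$, shows that $\norm{R_+} + \norm{R_-}_{\mathrm{HS}} \les 1$. Now $\norm{\bN^{r + 1/2} \zeta}$ is equivalent to $\norm{\zeta} + \norm{\bN^r a \zeta}$, and $\norm{\bN^r R_- a^* \xi} \leq C \norm{R_-}_{\mathrm{HS}} \norm{\bN^{r + 1/2} \xi}$. By induction in steps of $\frac{1}{2}$, we get $\norm{\bN^r \sigma \bN^{-r}} \les 1$. Similarly, $\norm{\bN^r \bH_0^{1/2} \zeta}$ is equivalent to $\norm{\zeta} + \norm{\bN^r \omega^{1/2} a \zeta}$. The finite rank operators $\omega^{1/2} (R_+ - 1)$ and $\omega^{1/2} R_-$ have Hilbert-Schmidt norm $\order(\Lambda^2)$, by \eqref{eq:Heinz}. Hence
\[
 \norm{\bN^r \bH_0^{1/2} \sigma \xi} \les \norm{\bN^r \bH_0^{1/2} \xi} + \Lambda^2 \norm{\bN^{r + 1/2} \xi}.
\]
This proves the first claim for $\sigma$, and $\sigma^*$ corresponds to $- \theta$.

Up to a constant, $\bH_0$ is the normal ordered classical energy. By normal ordering $\norm{\omega^{1/2} (R_+ a + R_- a^*) \xi}^2$, one sees that $\sigma^* \bH_0 \sigma$ is the normal ordered rotated energy, up to the further finite constant $\norm{\omega^{1/2} R_-}^2_{\mathrm{HS}}$. The kinetic energy is invariant under $R$. For a classical configuration $\Phi$, let $\Phi_j = \skal{e_j}{\Phi} \in \R^2$, and let $R_j$ be the rotation by $\theta_j$. Then $R \Phi = \Phi + \sum_j (R_j - 1) \Phi_j e_j$, and \eqref{eq:green} gives
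\[
 \q(R \Phi, R \Phi) - \q(\Phi, \Phi) = \sum_j \nu_j^2 \bigl( \abs{R_j \Phi_j}^2 - \abs{\Phi_j}^2 \bigr) - 2 \Phi(0) \cdot \sum_j e_j'(0) (R_j - 1) \Phi_j.
\]
The first sum vanishes, and the rest is $2 W$. As $g_{\mathrm{c}}$, $g_{\mathrm{s}}$ are in the form domain, normal ordering changes $W$ by a finite constant.
\end{proof}

So the free Hamiltonian is only changed near $z = 0$, where $X$ almost commutes with the field. We make this quantitative:

\begin{proposition}
\label{prop:commutator}
Let $X \in \B_T'$ be regular, and let $\xi$, $\eta$ be moderate. Then
\begin{align}
\label{eq:W1}
 \abs{\skal{\xi}{[W, X] \eta}} & \les \Lambda^{-1} & \text{ for } \theta & = \theta^\Lambda, \\
\label{eq:W2}
 \abs{\skal{\xi}{[W, X] \eta}} & \les 1 & \text{ for } \theta & = \theta^\Lambda - \theta^{\Lambda_0},
\end{align}
the latter uniformly in $2 \leq \Lambda_0 \leq \Lambda$. Furthermore, for any $\theta$ and all $\xi, \eta \in \sD \cap \dom \bH_0$,
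\begin{equation}
\label{eq:key}
 \skal{\xi}{[\bH_0, \sigma X \sigma^*] \eta} = \skal{\sigma^* \xi}{\bigl( [H, X] - [V, X] + [W, X] \bigr) \sigma^* \eta}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $X$ maps $\sD$ to $\dom \bH_0^{1/2}$, and $W$ maps $\sD$ to the dual of that space, so all expressions are well-defined. Up to a sign, each term of $W$ is a product $A B$ of commuting factors, with $A = \phi(0)$ or $\tilde \phi(0)$, and $B = \phi(g)$ or $\tilde \phi(g)$. In both cases, $[A, X] = 0$ as a form on $\sD$. As $B$ preserves $\sD$,
\[
 \skal{\xi}{[A B, X] \eta} = \skal{B A \xi}{X \eta} - \skal{A \xi}{X B \eta}.
\]
The norms $\norm{\omega g}$, $\norm{\tilde \omega g}$ are polynomially bounded. By \eqref{eq:crude} and \eqref{eq:high}, we may thus replace $A$ by its cut-off version $A_K$, up to an error $\order(\Lambda^{-1})$, if $K$ is a sufficiently large power of $\Lambda$. We are left with $\skal{A_K \xi}{[B, X] \eta}$, where $A_K \xi$ is moderate. This vanishes for $B = \tilde \phi(g)$. For $B = \phi(g)$, Proposition~\ref{prop:vanishing} shows that its modulus is
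\[
 \les \int (z^2 + \Lambda^{-2}) \abs{g(z)} \, \ud \varrho(z).
\]
Here $g = g_{F(\theta)}$, with $F = \sin$ or $F = \cos - 1$. Now \eqref{eq:W1} follows from Lemma~\ref{lemma:conc}, and so does \eqref{eq:W2} if $\Lambda \leq 2 \Lambda_0$. If $\Lambda > 2 \Lambda_0$, then
\[
 F(\theta^\Lambda - \theta^{\Lambda_0}) = F(\theta^\Lambda) + \bigl( F(\tfrac{\pi}{2} - \theta^{\Lambda_0}) - F(\tfrac{\pi}{2}) \bigr),
\]
and we apply the lemma at the scales $\Lambda$ and $\Lambda_0$.

For \eqref{eq:key}, note that $\sigma^* \bH_0 \xi = (\bH_0 + W + \mathrm{const}) \sigma^* \xi$ in the dual of $\dom \bH_0^{1/2}$, by Lemma~\ref{lemma:sigma}, and likewise for $\eta$. So the left side is $\skal{\sigma^* \xi}{[\bH_0 + W, X] \sigma^* \eta}$. It remains to use that $X$ commutes with $\tilde H_0$, and that $H_0 = H - V + \mathrm{const}$ as a form between $\sD$ and $\sQ \otimes \tilde \sF$.
\end{proof}

Next we consider the interaction. We split $V = V_- + V_+$ and $\tilde V = \tilde V_- + \tilde V_+$ into the contributions of $z < 0$ and $z > 0$. If $0$ is an end point of $\Sigma$, then $V_- = 0$.

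\begin{lemma}
\label{lemma:V}
For $\xi \in \sD$, we have $\sigma_\Lambda V_+ \sigma_\Lambda^* \xi \to \tilde V_+ \xi$ as $\Lambda \to \infty$.
\end{lemma}

\begin{proof}
Write $\mathsf{c} = \cos \theta^\Lambda$ and $\mathsf{s} = \sin \theta^\Lambda$. On $(0, L)$, the Gaussian field $\phi^\Lambda = \sigma_\Lambda \phi \sigma_\Lambda^*$ equals $\mathsf{c} \phi + \mathsf{s} \tilde \phi$. Let $\sC^\Lambda$ be its covariance. The difference $\phi^\Lambda - \phi$ is a finite sum of smeared fields multiplied by the functions $e_j$. In particular, $\sC^\Lambda - \sC$ is a finite sum of products of functions in $\sK^1$, whose mode expansions converge uniformly. We conjugate the cut-off version of $V_+$ with $\sigma_\Lambda$, Wick order the result with respect to its own covariance, and remove the cut-off. This shows that $\sigma_\Lambda V_+ \sigma_\Lambda^*$ is given by \eqref{eq:Wick}, with $\phi$ replaced by $\phi^\Lambda$ and $w$ by $w^\Lambda(z) = (\sC^\Lambda - \sC_{\mathrm{M}})(z, z)$.

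By \eqref{eq:Krein} and $\mathsf{c}^2 + \mathsf{s}^2 = 1$,
\[
 \sC^\Lambda - \tilde \sC = \int \bigl( \rho \, \mathsf{c} h_\tau \otimes \mathsf{c} h_\tau + \tilde \rho \, ( \mathsf{s} h_\tau \otimes \mathsf{s} h_\tau - h_\tau \otimes h_\tau ) \bigr) \ud \tau.
\]
The sequences $\mathsf{c}$ and $\mathsf{s} - 1$ vanish for $k_j < \Lambda / 2$. By \eqref{eq:h}, this kernel thus tends to zero in all $L^p$, $p < \infty$, both on $(0, L)^2$ and on the diagonal. The latter means that $w^\Lambda \to \tilde w$. The mixed covariance of $\phi^\Lambda$ and $\tilde \phi$ differs from $\tilde \sC$ by
\[
 (\mathsf{s} - 1) \sC_{\mathrm{D}} + \int \tilde \rho \, (\mathsf{s} - 1) h_\tau \otimes h_\tau \, \ud \tau,
\]
which tends to zero in all $L^p$ by \eqref{eq:HY} and \eqref{eq:h}. The scalar products of our Wick polynomials are integrals of polynomials in these covariances and in $w^\Lambda$, $\tilde w$. By H\"older's inequality, $\norm{(\sigma_\Lambda V_+ \sigma_\Lambda^* - \tilde V_+) \, \Omega \otimes \tilde \Omega} \to 0$. The claim now follows from \eqref{eq:number}.
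\end{proof}

The exchange thus moves the interaction in $z > 0$ to the auxiliary field. Accordingly, let $\bH$ be the closure of $(H_0 + V_-) + \tilde H$. By Proposition~\ref{prop:H}, it is self-adjoint, with the algebraic tensor product $C^\infty(H_0) \otimes C^\infty(\tilde H_0)$ as a core. On the second factor it generates the interacting dynamics $\tilde \alpha_t$ of the auxiliary system.

We can now remove the cut-off. The limit is only a weak one, so a priori it could annihilate $X$. This is excluded by \eqref{eq:recover}.

\begin{proposition}
\label{prop:limit}
Let $X \in \B_T'$ be regular, for some $T > 0$. Then the weak limit
\[
 \Gamma(X) = \lim_{\Lambda \to \infty} \sigma_\Lambda X \sigma_\Lambda^*
\]
exists, and
\begin{align}
\label{eq:recover}
 X & = \lim_{\Lambda \to \infty} \sigma_\Lambda^* \Gamma(X) \sigma_\Lambda & & \text{weakly}, \\
\label{eq:intertwine}
 \Gamma(\alpha_t(X)) & = e^{i t \bH} \Gamma(X) e^{- i t \bH} & & \text{for } \abs{t} < T.
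\end{align}
\end{proposition}

\begin{proof}
For $\Lambda \geq \Lambda_0 \geq 2$, let $\sigma = \sigma_{\Lambda_0}^* \sigma_\Lambda$, which corresponds to $\theta = \theta^\Lambda - \theta^{\Lambda_0}$, and put $Y = \sigma X \sigma^*$. Let $\xi$, $\eta$ be fixed vectors obtained by applying polynomials in the $\phi(\psi_m)$, $\tilde \phi(\tilde \psi_l)$ to $\Omega \otimes \tilde \Omega$. Such vectors are dense, and they belong to $C^\infty(\bH_0)$. We have
\[
 \Lambda \del_\Lambda \skal{\xi}{Y \eta} = - i \bigl( \skal{J \xi}{Y \eta} - \skal{Y^* \xi}{J \eta} \bigr), \qquad J = \sum_j b_j J_j,
\]
where $b_j = \Lambda \del_\Lambda \theta_j^\Lambda$ is bounded and vanishes unless $\Lambda / 2 \leq k_j \leq \Lambda$. We claim that
\begin{equation}
\label{eq:Jxi}
 \norm{\bH_0^{-1/2} J \xi} \les \Lambda^{-1/2}.
\end{equation}
Applied to the vacuum, $J$ gives the two-particle vector with components $- \frac{i}{2} \beta_{ml}$. For this vector, \eqref{eq:Jxi} is the case $s = 1$ of \eqref{eq:HS}. The bound is preserved when the fixed fields $\phi(\psi_m)$, $\tilde \phi(\tilde \psi_l)$ are applied. Up to phases, their commutators with $J$ are $\tilde \phi(b \psi_m)$ and $\phi(b \tilde \psi_l)$. By \eqref{eq:overlap}, these test functions have norm $\order(\Lambda^{-1/2})$ for fixed $m$, $l$. This proves \eqref{eq:Jxi}.

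Let $\zeta = \bH_0^{-1} J \xi$. It has bounded particle number, so $\Lambda^{1/2} \zeta$ is moderate. We write
\[
 \skal{J \xi}{Y \eta} = \skal{\zeta}{[\bH_0, Y] \eta} + \skal{\zeta}{Y \bH_0 \eta}
\]
and use \eqref{eq:key} for the first term. By Lemma~\ref{lemma:sigma}, $\Lambda^{1/2} \sigma^* \zeta$ and $\sigma^* \eta$ are moderate. Between moderate vectors, all three commutators on the right side of \eqref{eq:key} are $\les 1$: the first since $X$ is regular, the second by \eqref{eq:number}, and the third by \eqref{eq:W2}. Hence $\abs{\skal{J \xi}{Y \eta}} \les \Lambda^{-1/2}$. Applying the same argument to $X^*$, we arrive at
\[
 \abs{\Lambda \del_\Lambda \skal{\xi}{Y \eta}} \leq C \Lambda^{-1/4},
\]
with $C$ independent of $\Lambda_0$. As $\norm{Y} = \norm{X}$, it follows that $Y$ converges weakly for $\Lambda \to \infty$, so $\Gamma(X)$ exists. Since $Y = X$ for $\Lambda = \Lambda_0$, we also get
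\[
 \abs{\skal{\xi}{(\sigma_{\Lambda_0}^* \Gamma(X) \sigma_{\Lambda_0} - X) \eta}} \leq C \Lambda_0^{-1/4},
\]
which proves \eqref{eq:recover}.

For \eqref{eq:intertwine}, we take $\sigma = \sigma_\Lambda$, and $\xi$, $\eta$ in the above core of $\bH$. Both $V_-$ and $\tilde V_-$ commute with $\sigma$, and $\tilde V_-$ also commutes with $X$. So \eqref{eq:key} gives
\[
 \skal{\xi}{[\bH, \sigma X \sigma^*] \eta} = \skal{\xi}{\sigma [H, X] \sigma^* \eta} + \skal{\sigma^* \xi}{[W, X] \sigma^* \eta} + \skal{\xi}{[\tilde V_+ - \sigma V_+ \sigma^*, \sigma X \sigma^*] \eta}.
\]
The last two terms tend to zero, by \eqref{eq:W1} and Lemma~\ref{lemma:V}. As $[H, X]$ fulfills the same assumptions as $X$, we find
\[
 [\bH, \Gamma(X)] = \Gamma([H, X])
\]
as forms on a core of $\bH$. The right side is bounded, so this extends to $\dom \bH$. We may apply it to $\alpha_t(X)$, which lies in $\B_{T - \abs{t}}'$. The map $\Gamma$ is linear and contractive, and $\alpha_t(X)$ is differentiable in norm. Hence, for $\xi, \eta \in \dom \bH$, the function $\skal{e^{it \bH} \xi}{\Gamma(\alpha_t(X)) e^{it \bH} \eta}$ has vanishing derivative on $(-T, T)$.
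\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the statement $(*)$ of Lemma~\ref{lemma:reduction}. Let $X \in \B_T'$ be regular and $0 < \eps < L - T$. The algebra $\tilde \A((-\eps, 0))$ commutes with $\sigma_\Lambda$ and with all operators on $\sF$. So it commutes with $\Gamma(\alpha_{-t}(X))$ for $\abs{t} < T$. By \eqref{eq:intertwine}, $\Gamma(X)$ commutes with $\tilde \alpha_t(\tilde \A((-\eps, 0)))$ for all these $t$. In the auxiliary system, $z = 0$ is an interior point, and Proposition~\ref{prop:tube} shows that $\Gamma(X)$ commutes with $e^{i \tilde \phi(f)}$ for $f \in C_c^\infty((0, T))$. Thus $\sigma_\Lambda^* \Gamma(X) \sigma_\Lambda$ commutes with
\[
 \sigma_\Lambda^* e^{i \tilde \phi(f)} \sigma_\Lambda = \exp \bigl( i \phi((\sin \theta^\Lambda) f) + i \tilde \phi((\cos \theta^\Lambda) f) \bigr).
\]
For $\Lambda \to \infty$, these unitaries and their adjoints converge strongly to $e^{\pm i \phi(f)}$. By \eqref{eq:recover}, $X$ commutes with $e^{i \phi(f)}$.
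\end{proof}

\section{Consequences and relation to the AdS/CFT correspondence}
\label{sec:cons}

We first specialize to the setting of \cite{Zahn}, i.e., $\Sigma = [-S, S]$ with $c > 0$ and $\kappa = 0$ at both ends, and take $z_0 = S$. The end points have positive measure, so the boundary fields $\phi|_\pm(t) = \alpha_t(\phi(c^{-1} 1_{\{ \pm S \}}))$ are self-adjoint operators at sharp times. By \eqref{eq:H0bound}, $H$ has compact resolvent, and in particular a ground state.

\begin{proposition}
\label{prop:strip}
For every polynomial $P$ that is bounded below, the following holds.
\begin{enumerate}
\item The unitaries $e^{i s \phi|_+(t)}$, $s \in \R$, $\abs{t} < T$, generate $\B_T = \A(E_T)$.
\item They generate all bounded operators on $\sF$ iff the length $2T$ of the time interval exceeds $4S$.
\item For $0 < T_1 < T_2 < 2S$, we have $\A((S - T_2, S - T_1)) = \B_{T_2} \cap \B_{T_1}'$.
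\item Each eigenvector of $H$ is cyclic for $\B_T$, for all $T > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The unitaries belong to $\A(E_T)$ by Proposition~\ref{prop:local}. A regular operator that commutes with them commutes with the $\phi(h, S)$ on $C^\infty(H)$, so it lies in $\B_T'$, by the boundary condition. Smoothing in time as in Lemma~\ref{lemma:reduction} and using Theorem~\ref{thm:main}, we get the first statement.

If $T > 2S$, then $E_T = \Sigma$. If $T \leq 2S$, then $-S \notin E_T$, and the non-trivial operator $e^{i \phi|_-(0)}$ commutes with $\A(E_T)$. This proves the second statement.

By Araki's lattice isomorphism between closed real subspaces of the one-particle space and their Weyl algebras \cite{ArakiLattice}, $\A(E_{T_2}) \cap \A(E_{T_1})'$ is generated by the Weyl operators that it contains. Their test data are symplectically orthogonal to all data supported outside of $[S - T_2, S - T_1]$. By the equivalence of norms in the proof of Proposition~\ref{prop:local}, they are elements of $H^{-1/2} \oplus H^{1/2}$ supported in this interval. By dilation and mollification, they are limits of test functions supported in the open interval. This gives one inclusion in the third statement, and the other is clear.

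Finally, let $\eta$ be an eigenvector, $\xi \perp \B_T \eta$, and $A_i \in \B_{T/2}$. The function $\skal{\xi}{\alpha_{t_1}(A_1) \cdots \alpha_{t_l}(A_l) \eta}$ vanishes for small $t_i$. As $H$ is positive, it is the boundary value of an analytic function in the variables $t_1$ and $t_{i+1} - t_i$, so it vanishes identically. A regular operator that commutes with all $\alpha_t(\B_{T/2})$ lies in $\B_{T'}'$ for every $T'$, by Lemma~\ref{lemma:reduction}, and is thus a scalar. Hence these algebras act irreducibly, and $\xi = 0$.
\end{proof}

For the free field, it was shown in \cite{Zahn} that the time-slice axiom fails for slices shorter than $2S$, and it was argued that at least $\frac{8}{\pi} S$ should be needed. We see that the exact threshold is $4S$, the time for a light signal to cross the strip and return, and that it does not depend on the interaction.

Theorem~\ref{thm:main} is a local statement, so it extends to infinite volume. If $\Sigma$ is a half-line or $\R$, we compute $\A(E)$, for bounded $E$, in any sufficiently large compact system. By Proposition~\ref{prop:local}, this defines a net of von Neumann algebras with a time evolution $\alpha_t$. For $\Sigma = \R$, it is the $P(\phi)_2$ net of Glimm and Jaffe \cite{GlimmJaffeI, GlimmJaffeIII}.

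\begin{proposition}
\label{prop:infinite}
The operators $\phi(h, z_0)$ and $\del_z \phi(h, z_0)$ are essentially self-adjoint. If $\Sigma$ is a half-line or $\R$, their exponentials define elements of the net that do not depend on the large compact system used to compute them. For $h \in C_c^\infty((-T, T))$, these generate $\A(E_T)$.
\end{proposition}

\begin{proof}
We use the commutator theorem \cite[Section~X.5]{ReedSimonII}: If a symmetric form $A$ and $[H, A]$ are both bounded on $\sQ$, then $A$ defines an operator on $\dom H$ which is essentially self-adjoint on each core of $H$, and $\norm{A H^{-1}}$ is controlled by the two form bounds. This applies to the operators in question. For $f$ smooth and supported in the interior, it also applies to $\int h(t) \alpha_t(\phi(f)) \ud t$ and to its Riemann sums.

Let $f$ run through a mollifying sequence for $\delta_{z_0}$ or $- \delta'_{z_0}$, one-sided if necessary. By the $W^{2,p}$ bound following \eqref{eq:wave}, the integrals converge on $\dom H$ to $\phi(h, z_0)$ or $\del_z \phi(h, z_0)$. The Riemann sums converge on $\dom H$ to the integrals. In both steps the exponentials therefore converge strongly. The exponential of a Riemann sum is given by the Trotter formula. So the exponentials of $\phi(h, z_0)$ and $\del_z \phi(h, z_0)$ are iterated strong limits of products of operators $\alpha_t(e^{i s \phi(f)})$, by a prescription that does not refer to the system. They are thus respected by the normal isomorphisms of Proposition~\ref{prop:local}, and the last claim follows from Theorem~\ref{thm:main}.
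\end{proof}

The equality of the algebras then holds in each locally normal representation, such as the vacuum representations of \cite{GlimmJaffeIII}.

\begin{remark}
On an interior line, the normal derivative can not be omitted. In a system that is symmetric about $z_0$, the reflection leaves all $\phi(h, z_0)$ invariant, but it acts non-trivially on $\A(E_T)$.
\end{remark}

Let us compare with the AdS/CFT correspondence. The third statement of Proposition~\ref{prop:strip} recovers the localization in the transversal direction from the boundary field alone, through relative commutants of time intervals. The same formula holds in boundary conformal field theory \cite{LongoRehren}, and it is the type of relation proposed in \cite{LeutheusserLiu} for large $N$ theories, where the bulk fields are free. Here it is exact in a massive interacting model. In perturbative reconstruction, the bulk field is written as a series in products of boundary operators \cite{KLL}. Our proof says nothing about the convergence of such a series. It shows that, regardless of this, each bounded observable in the causal wedge is a strong limit of polynomials in bounded functions of the boundary field.

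\section{Conclusion}

We proved that in the $P(\phi)_2$ model the Cauchy data of the quantum field on a static time-like segment generate the algebra of the associated causal wedge, for arbitrary coupling. At a Wentzell, Robin or Dirichlet boundary, this is a holographic relation between a single boundary field and the bulk. For the Wentzell strip we also obtained the sharp time-slice property, the Reeh-Schlieder property of the boundary field, and the local bulk algebras as relative commutants.

The proof is restricted to two dimensions. It uses that the interaction is a Wick polynomial on Fock space, and that the number of particles created by the exchange grows more slowly than any power of $\Lambda$. Neither is available for the $\phi^4_3$ model, which would be the natural next case. We also relied on the local Wick ordering, which makes the auxiliary theory locally translation invariant across the former boundary.

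Finally, we used that the mass and the interaction become negligible at short distances from the boundary. This is not so at the conformal boundary of Anti de Sitter space. Whether the boundary field of an interacting model generates the causal wedge algebras there is not decided by our argument.

\begin{thebibliography}{99}

\bibitem{HKLL}
A. Hamilton, D. Kabat, G. Lifschytz and D.A. Lowe,
\newblock Holographic representation of local bulk operators, Phys.\ Rev.\ D74 (2006) 066009.

\bibitem{Rehren}
K.H. Rehren,
\newblock Algebraic holography, Annales Henri Poincar\'e 1 (2000) 607, [arXiv:hep-th/9905179].

\bibitem{Zahn}
J. Zahn,
\newblock Generalized Wentzell boundary conditions and quantum field theory, Annales Henri Poincar\'e 19 (2018) 163, [arXiv:1512.05512].

\bibitem{Morrison}
I.A. Morrison,
\newblock Boundary-to-bulk maps for AdS causal wedges and the Reeh-Schlieder property in holography, JHEP 1405 (2014) 053.

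\bibitem{DybalskiWrochna}
W. Dybalski and M. Wrochna,
\newblock A mechanism for holography for non-interacting fields on anti-de Sitter spacetimes, Class.\ Quant.\ Grav. 36 (2019) 085006, [arXiv:1809.05123].

\bibitem{KLL}
D. Kabat, G. Lifschytz and D.A. Lowe,
\newblock Constructing local bulk observables in interacting AdS/CFT, Phys.\ Rev.\ D83 (2011) 106009.

\bibitem{LongoRehren}
R. Longo and K.H. Rehren,
\newblock Local fields in boundary conformal QFT, Rev.\ Math.\ Phys. 16 (2004) 909.

\bibitem{BorchersTube}
H.J. Borchers,
\newblock \"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre, Nuovo Cim. 19 (1961) 787.

\bibitem{ArakiTube}
H. Araki,
\newblock A generalization of Borchers theorem, Helv.\ Phys.\ Acta 36 (1963) 132.

\bibitem{Strohmaier}
A. Strohmaier,
\newblock On the local structure of the Klein-Gordon field on curved spacetimes, Lett.\ Math.\ Phys. 54 (2000) 249, [arXiv:math-ph/0008043].

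\bibitem{StrohmaierWitten}
A. Strohmaier and E. Witten,
\newblock Analytic states in quantum field theory on curved spacetimes, [arXiv:2302.02709]; The timelike tube theorem in curved spacetime, [arXiv:2303.16380].

\bibitem{BorchersCurve}
H.J. Borchers,
\newblock Field operators as $C^\infty$ functions in spacelike directions, Nuovo Cim. 33 (1964) 1600.

\bibitem{Keyl}
M. Keyl,
\newblock Quantum fields on timelike curves, (2000), [arXiv:math-ph/0012024].

\bibitem{Witten}
E. Witten,
\newblock Algebras, regions, and observers, (2023), [arXiv:2303.02837].

\bibitem{DFJ}
C. Dappiaggi, H.R.C. Ferreira and B.A. Ju\'arez-Aubry,
\newblock Mode solutions for a Klein-Gordon field in anti-de Sitter spacetime with dynamical boundary conditions of Wentzell type, (2018), [arXiv:1802.00283].

\bibitem{JuarezWeder}
B.A. Ju\'arez-Aubry and R. Weder,
\newblock Quantum field theory with dynamical boundary conditions and the Casimir effect, (2020), [arXiv:2004.05646].

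\bibitem{DAntoniLongo}
C. D'Antoni and R. Longo,
\newblock Interpolation by type I factors and the flip automorphism, J.\ Funct.\ Anal. 51 (1983) 361.

\bibitem{Segal}
I.E. Segal,
\newblock Notes toward the construction of nonlinear relativistic quantum fields, I, Proc.\ Nat.\ Acad.\ Sci.\ USA 57 (1967) 1178.

\bibitem{GlimmJaffeI}
J. Glimm and A. Jaffe,
\newblock A $\lambda \phi^4$ quantum field theory without cutoffs. I, Phys.\ Rev. 176 (1968) 1945.

\bibitem{SimonHK}
B. Simon and R. H{\o}egh-Krohn,
\newblock Hypercontractive semigroups and two dimensional self-coupled Bose fields, J.\ Funct.\ Anal. 9 (1972) 121.

\bibitem{SimonBook}
B. Simon,
\newblock The $P(\phi)_2$ Euclidean (quantum) field theory (Princeton University Press, 1974).

\bibitem{ReedSimonII}
M. Reed and B. Simon,
\newblock Methods of modern mathematical physics. II (Academic Press, New York, 1975).

\bibitem{ArakiYamagami}
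H. Araki and S. Yamagami,
\newblock On quasi-equivalence of quasifree states of the canonical commutation relations, Publ.\ RIMS 18 (1982) 283.

\bibitem{Hormander}
L. H\"ormander,
\newblock The analysis of linear partial differential operators I, Second ed. (Springer, Berlin, 1990).

\bibitem{ArakiLattice}
H. Araki,
\newblock A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J.\ Math.\ Phys. 4 (1963) 1343.

\bibitem{GlimmJaffeIII}
J. Glimm and A. Jaffe,
\newblock The $\lambda (\phi^4)_2$ quantum field theory without cutoffs. III. The physical vacuum, Acta Math. 125 (1970) 203.

\bibitem{LeutheusserLiu}
S. Leutheusser and H. Liu,
\newblock Subregion-subalgebra duality: emergence of space and time in holography, (2022), [arXiv:2212.13266].

\end{thebibliography}

\end{document}
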